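\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\nct}{\binom{[n]}{2}}
\newcommand{\mvd}{\textsc{Metric Violation Distance}\xspace}
\newcommand{\umvd}{\textsc{Ultrametric Violation Distance}\xspace}

\title{Fitting Metrics by Counting Repaired Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \mvd problem, we receive nonnegative distances between $n$ points and must satisfy all triangle inequalities by editing as few distances as possible. Cohen-Addad, Fan, Lee and de Mesmay [\textit{FOCS}, 2022] proved that a randomized pivot algorithm achieves an $O(\log n)$-approximation in time $O(n^3)$.

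We give a short, self-contained proof of their theorem, with the explicit ratio $12\ln(n/2)$. The proof follows a single number, the count of violated triangles, as one does for greedy set cover. One monotonicity lemma replaces both case analyses of the original proof. One use of the Cauchy--Schwarz inequality and a telescoping sum replace its duality argument and its probabilistic recurrence. The same count gives a deterministic algorithm with the same ratio, and a $4\ln(n-1)$-approximation when distances may only be increased.
\end{abstract}

\section{Introduction}

Algorithms for clustering, routing and similarity search commonly rely on the triangle inequality, which measured data need not obey. When a few measurements are wrong, perhaps by a large amount, one would like to restore the inequality while keeping as many measurements as possible. We call a vector $y\in\R_{\geq0}^{\nct}$ a \emph{metric} if $y(uv)\leq y(uw)+y(wv)$ for all distinct $u,v,w\in[n]$. As in~\cite{CFLM}, distinct points may be at distance zero. We assume $n\geq3$ throughout.

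\paragraph*{Metric Violation Distance.}
The input to \mvd is a vector $x\in\R_{\geq0}^{\nct}$. The cost of a metric $y$ is the number $\|x-y\|_0$ of entries where it differs from $x$, and $\opt$ denotes the least possible cost. The problem was introduced by Gilbert and Jain~\cite{GJ} and by Fan, Raichel and Van Buskirk~\cite{FRV}; the latter proved it NP-hard and gave an $O(\opt^{1/3})$-approximation. The main theorem of Cohen-Addad, Fan, Lee and de Mesmay~\cite[Theorem~1.1]{CFLM} is a randomized $O(\log n)$-approximation in time $O(n^3)$. Recently, Bandyapadhyay et al.~\cite{BLL} obtained the ratio $O(\log\opt)$ by running that algorithm on a linear kernel, so their bound also rests on this theorem.

Our purpose is to give a simpler proof of the theorem, in the following explicit form.

\begin{theorem}\label{thm:main}
On every instance of \mvd, Algorithm~\ref{algo:pivot} runs in time $O(n^3)$ and returns a metric of expected cost at most $12\ln(n/2)\cdot\opt$.
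\end{theorem}

The algorithm is that of~\cite{CFLM}, and only the analysis is new. The logarithm cannot be avoided for this algorithm~\cite[Lemma~2.5]{CFLM}.

\paragraph*{Ultrametric Violation Distance.}
In \umvd the output must satisfy $y(uv)\leq\max(y(uw),y(wv))$. Our proof also recovers the logarithmic guarantee established in~\cite{CFLM} for the ultrametric pivot algorithm of Ailon and Charikar~\cite{AC}. Constant factors are known for this variant by other methods~\cite{CFLM,CG,AKLL}. We do not revisit those results, or the weighted and maximization versions studied in~\cite{CFLM}.

\paragraph*{Deterministic and increase-only versions.}
Our analysis uses randomness only to average one inequality over the possible pivots. It therefore derandomizes directly.

\begin{theorem}\label{thm:det}
\mvd has a deterministic $12\ln(n/2)$-approximation algorithm with running time $O(n^5)$.
\end{theorem}

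It also applies to the \emph{increase-only} version of~\cite{GJ,FRV}, where the output must be at least $x$ in every entry.

\begin{theorem}\label{thm:inc}
The increase-only version of \mvd has a randomized algorithm with running time $O(n^3)$ and expected approximation ratio at most $4\ln(n-1)$.
\end{theorem}

We do not know of earlier statements of these two consequences.

\subsection*{Challenges and Techniques.}

\paragraph*{The pivot algorithm and its original analysis.}
Call a triangle \emph{unbalanced} if it violates a triangle inequality. Every solution edits an edge of each unbalanced triangle, but an edit can unbalance other triangles. Following the pivoting method of Ailon, Charikar and Newman~\cite{ACN}, the algorithm of~\cite{CFLM} picks a random vertex and balances every triangle through it by the smallest possible change to the opposite edge.\footnote{In~\cite{CFLM} a pivot is deleted after use. Keeping it makes no difference, since the triangles through it stay balanced.} An edge may be changed many times, and the difficulty is to bound the total number of changes.

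\begin{algorithm}[t]
\caption{\textsc{Pivot}$(x)$, from~\cite{CFLM}}
\label{algo:pivot}
\For{$t=1,\dots,n$}{
  Draw $p$ uniformly from the vertices not drawn so far\;
  \ForEach{edge $uv$ with $p\notin\{u,v\}$}{
    Move $x(uv)$ to the nearest point of $\big[\,|x(pu)-x(pv)|,\ x(pu)+x(pv)\,\big]$\;
  }
}
\Return $x$\;
\end{algorithm}

The original proof first establishes two facts by separate case analyses: a pivot creates no unbalanced triangle, and a pivot that moves an edge also repairs the triangles that required a smaller move of that edge in the same direction~\cite[Lemmas~2.2 and~2.3]{CFLM}. It then builds a fractional packing of triangles from the probabilities that they cause a change, and compares the packing with $\opt$ by duality. To show that the packing is feasible, it follows each edge through the execution. This leads to a recurrence, which is solved with Stirling's formula.

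\paragraph*{Counting repaired triangles.}
We use both facts, and the idea of sorting the triangles on an edge by the move they require is due to~\cite{CFLM}. Our first simplification is that the two facts are cases of one statement with a proof of a few lines: if a triangle can be balanced by carrying out \emph{part} of a pivot, then the whole pivot balances it.

The second simplification is to stop following individual edges through time. Suppose that $T$ triangles are unbalanced. They all lie on the $\opt$ edges edited by an optimal solution, so $\Omega(T^2/\opt)$ pairs of them (counting a triangle paired with itself) ask to move the same edge in the same direction. In each pair, the third vertex of one triangle repairs the other. Summed over all possible pivots, there are thus $3T$ changes and $\Omega(T^2/\opt)$ repairs. On average, each change removes an $\Omega(1/\opt)$ fraction of the unbalanced triangles, and the logarithm appears just as it does for greedy set cover~\cite{Chv}.

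\paragraph*{Roadmap.}
Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:main} and ends with the ultrametric variant. Section~\ref{sec:variants} derives Theorems~\ref{thm:det} and~\ref{thm:inc}.

\section{An $O(\log n)$-approximation for \mvd}\label{sec:main}

We regard $x$ as assigning lengths to the edges of the complete graph on $[n]$, and set $x(vv)=0$. For a vertex $p$ and an edge $uv$, let
\[
I_p(uv)=\big[\,|x(pu)-x(pv)|,\ x(pu)+x(pv)\,\big].
\]
If $p\notin\{u,v\}$, this is the set of lengths for $uv$ that make the triangle $puv$ balanced. If $p\in\{u,v\}$, it is the single point $x(uv)$. Pivoting at $p$ therefore replaces $x$ by the vector $x^p$, where $x^p(e)$ is the point of $I_p(e)$ nearest to $x(e)$ for every edge $e$. The definition gives the following.

\begin{observation}\label{obs:pivot}
The edges changed by pivoting at $p$ are exactly those opposite to $p$ in an unbalanced triangle. In $x^p$, every triangle containing $p$ is balanced.
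\end{observation}

Say that a vector $z$ is \emph{between} $x$ and $x^p$ if, for every edge $e$, the value $z(e)$ lies in the closed interval with endpoints $x(e)$ and $x^p(e)$.

\begin{lemma}\label{lem:between}
Let $z$ be between $x$ and $x^p$. If $x^p(uv)>x^p(uw)+x^p(wv)$, then $z(uv)>z(uw)+z(wv)$. Thus every triangle that is balanced in $z$ is balanced in $x^p$.
\end{lemma}

\begin{proof}
Write $a=x(pu)$, $b=x(pv)$ and $c=x(pw)$. Every edge $e$ ends up in $I_p(e)$, at the lower endpoint if it was increased and at the upper endpoint if it was decreased. If $uv$ was increased, then
\[
x^p(uv)=|a-b|\leq|a-c|+|c-b|\leq x^p(uw)+x^p(wv).
\]
If $uw$ was decreased, then
\[
x^p(uv)\leq a+b\leq(a+c)+|c-b|\leq x^p(uw)+x^p(wv).
\]
Both conclusions contradict the hypothesis. So $uv$ was not increased, $uw$ was not decreased, and by symmetry $wv$ was not decreased. Hence $z(uv)\geq x^p(uv)>x^p(uw)+x^p(wv)\geq z(uw)+z(wv)$.
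\end{proof}

Taking $z=x$ shows that \emph{a balanced triangle stays balanced}. Say that $p$ \emph{repairs} a triangle if the triangle is unbalanced in $x$ and balanced in $x^p$. Let $T(x)$ be the number of unbalanced triangles of $x$. Then
\[
m_p=\|x-x^p\|_0\qquad\text{and}\qquad r_p=T(x)-T(x^p)
\]
are the number of edges that $p$ changes and the number of triangles that it repairs. The next lemma compares the two.

\begin{lemma}\label{lem:count}
Suppose that a set $F$ of $k\geq1$ edges contains an edge of every unbalanced triangle of $x$, and let $T=T(x)$. Then
\[
\sum_{p\in[n]}m_p=3T\qquad\text{and}\qquad\sum_{p\in[n]}r_p\geq\frac{T(T+2k)}{4k}.
\]
\end{lemma}

\begin{proof}
By Observation~\ref{obs:pivot}, the first sum counts each unbalanced triangle once for each of its vertices.

The second sum counts the pairs consisting of a vertex and a triangle that it repairs. Assign each unbalanced triangle $uvw$ to one of its edges $uv\in F$. Group the triangles according to this edge, and according to whether $x^w(uv)$ is larger or smaller than $x(uv)$. This gives $2k$ classes, some possibly empty, whose sizes $N_1,\dots,N_{2k}$ add up to $T$.

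List the triangles of one class as $uvw_1,\dots,uvw_N$, in nondecreasing order of $|x^{w_i}(uv)-x(uv)|$. Given $j\leq i$, let $z$ be $x$ with the single entry $x(uv)$ replaced by $x^{w_j}(uv)$. Then $z$ is between $x$ and $x^{w_i}$, and $uvw_j$ is balanced in $z$. By Lemma~\ref{lem:between}, $w_i$ repairs $uvw_j$.

The class thus supplies $N(N+1)/2$ pairs. Different classes contain different triangles, so no pair is counted twice. By the Cauchy--Schwarz inequality,
\[
\sum_{p\in[n]}r_p\ \geq\ \sum_{\ell=1}^{2k}\frac{N_\ell^2+N_\ell}{2}\ \geq\ \frac{T^2}{4k}+\frac T2.\qedhere
\]
\end{proof}

It remains to add up these bounds over the execution.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each of the $n$ pivots takes $O(n^2)$ arithmetic operations and comparisons. Once a vertex has been the pivot, all triangles containing it are balanced, and they stay balanced. So the output is a metric.

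Let $x_t$ be the vector after $t$ pivots, let $F$ be the set of edges edited by an optimal solution, and let $k=|F|=\opt$. If $k=0$, the algorithm changes nothing, so assume $k\geq1$. The set $F$ contains an edge of every unbalanced triangle of $x_0$, and hence of every unbalanced triangle of each $x_t$. In particular, $T(x_0)\leq(n-2)k$. Define
\[
\Phi(x)=12k\ln\big(T(x)+2k\big).
\]

Condition on the first $t<n$ pivots and put $x=x_t$. Lemma~\ref{lem:count} and the inequality $(s-s')/s\leq\ln s-\ln s'$, valid for $s,s'>0$, give
\begin{equation}\label{eq:step}
\sum_{p\in[n]}m_p\ \leq\ \sum_{p\in[n]}\frac{12k\,r_p}{T(x)+2k}\ \leq\ \sum_{p\in[n]}\big(\Phi(x)-\Phi(x^p)\big).
\end{equation}
An earlier pivot $p$ lies in no unbalanced triangle, so it has $x^p=x$ and contributes zero to each sum. The next pivot is uniform among the other vertices. By~\eqref{eq:step}, the expected number of edges it changes is at most the expected decrease of $\Phi$. Summing over $t$ and using $T(x_n)=0$, we obtain
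\[
\E\|x_0-x_n\|_0\ \leq\ \sum_{t=0}^{n-1}\E\big[\Phi(x_t)-\Phi(x_{t+1})\big]\ =\ 12k\ln\frac{T(x_0)+2k}{2k}\ \leq\ 12k\ln\frac n2.\qedhere
\]
\end{proof}

\paragraph*{\umvd.}
Now call a triangle unbalanced if one edge is strictly longer than both others. Put $a\ominus b=\max(a,b)$ if $a\neq b$, and $a\ominus a=0$. The lengths for $uv$ that balance $puv$ form the interval
\[
I_p(uv)=\big[\,x(pu)\ominus x(pv),\ \max(x(pu),x(pv))\,\big],
\]
and pivoting with these intervals is the algorithm of~\cite{AC}. In Lemma~\ref{lem:between}, replace sums of lengths by maxima and $|a-b|$ by $a\ominus b$. The proof then needs
\[
a\ominus b\leq\max(a\ominus c,\ c\ominus b)\qquad\text{and}\qquad\max(a,b)\leq\max(a,\ c,\ c\ominus b).
\]
For the first we may assume $a>b$; then $a\ominus c\geq a$ if $c\neq a$, and $c\ominus b=a$ if $c=a$. The second holds because $c\ominus b=b$ whenever $b>c$. The rest of the section applies unchanged, and gives the ratio $12\ln(n/2)$ in time $O(n^3)$.

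\section{Deterministic and Increase-Only Versions}\label{sec:variants}

To remove the randomness, we choose the pivot with the most repairs per change. This is the greedy rule for weighted set cover~\cite{Chv}. Van Zuylen and Williamson~\cite{vZW} earlier derandomized pivot algorithms for ranking and clustering by optimizing a different ratio.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
While $T(x)>0$, pivot at a vertex $p$ that maximizes $r_p/m_p$ among the vertices with $m_p>0$. An earlier pivot has $m_p=0$, so there are at most $n$ rounds. Computing $x^p$ and $T(x^p)$ for every $p$ takes time $O(n^4)$ per round.

Let $k\geq1$ and $\Phi$ be as in the proof of Theorem~\ref{thm:main}; the algorithm needs neither. Since $m_q=0$ implies $r_q=0$, Lemma~\ref{lem:count} shows that the chosen pivot satisfies
\[
\frac{r_p}{m_p}\geq\frac{\sum_q r_q}{\sum_q m_q}\geq\frac{T(x)+2k}{12k}.
\]
Thus $m_p\leq12k\,r_p/(T(x)+2k)\leq\Phi(x)-\Phi(x^p)$ in every round, and these bounds add up to at most $12k\ln(n/2)$.
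\end{proof}

For the increase-only version we drop the upper endpoint of $I_p(uv)$. Gilbert and Jain~\cite{GJ} use updates of the same kind, in a fixed order, to find a feasible solution in cubic time.

\begin{proof}[Proof of Theorem~\ref{thm:inc}]
Run Algorithm~\ref{algo:pivot} with the update
\[
x^p(uv)=\max\big(x(uv),\ |x(pu)-x(pv)|\big).
\]
An unbalanced triangle has one \emph{long} edge, whose length exceeds the total length of its two \emph{short} edges. The pivot $p$ changes $uv$ exactly when $puv$ is unbalanced and its long edge contains $p$. Hence $\sum_p m_p=2T(x)$, and in $x^p$ no unbalanced triangle has a long edge containing $p$.

Lemma~\ref{lem:between} still holds, because its first case uses only lower endpoints and its second case cannot occur. With $z=x$, it says that an unbalanced triangle of $x^p$ was already unbalanced in $x$, with the same long edge. So an earlier pivot $p$ never again belongs to a long edge, and it satisfies $x^p=x$ from then on. In particular, the output is a metric.

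Let $F$ be the set of edges edited by an optimal increase-only solution, and assume as before that $k=|F|\geq1$. The set $F$ contains a short edge of every unbalanced triangle, initially and therefore throughout. In the proof of Lemma~\ref{lem:count}, assign each unbalanced triangle $uvw$ to such an edge $uv$. The value $x^w(uv)=|x(wu)-x(wv)|$ balances $uvw$ and exceeds $x(uv)$, so the argument applies with only $k$ classes. Writing $T=T(x)$, we get
\[
\sum_p r_p\geq\frac{T(T+k)}{2k},\qquad\text{and so}\qquad\sum_p m_p=2T\leq\sum_p\frac{4k\,r_p}{T+k}.
\]
The proof of Theorem~\ref{thm:main}, with $\Phi(x)=4k\ln(T(x)+k)$, now bounds the expected cost by
\[
4k\ln\frac{(n-2)k+k}{k}=4k\ln(n-1).\qedhere
\]
\end{proof}

\end{document}
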